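\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[lem]{Remark}
\newtheorem{cor}{Corollary}[section]
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\bH}{\overline H}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cs}{c_\star}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}

\title{Finite-time blow-up in a three-dimensional chemotaxis(-Navier)-Stokes system with rotational flux and prescribed boundary oxygen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study singularities of the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\[2pt]
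c_t+u\cdot\nabla c=\Delta c-nc,\\[2pt]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{array}\right.\qquad(\star)
\]
with $\kappa\in\{0,1\}$, in an arbitrary smooth bounded domain $\Om\subset\R^3$, under no-flux conditions for $n$ and no-slip conditions for $u$. When the oxygen concentration $c$ is prescribed on $\pa\Om$, we construct a smooth bounded sensitivity and smooth data of arbitrarily small mass for which $n$ is comparable to $(T-t+|x-x_0|^2)^{-1}$, where $x_0$ is any given boundary point. The sensitivity is a nonnegative scalar plus an antisymmetric matrix, so the taxis is nowhere repulsive. Thus oxygen consumption does not prevent blow-up in the physical dimension, even with linear diffusion. When $c$ satisfies a no-flux condition and $\kappa=0$, we prove that no bounded sensitivity can produce blow-up at this rate.
\end{abstract}

\section{Introduction}
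This paper is concerned with the formation of singularities in the problem
\begin{equation}\label{eq}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c), &(x,t)\in\Om\times(0,T),\\
c_t+u\cdot\nabla c=\Delta c-nc, &(x,t)\in\Om\times(0,T),\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0, &(x,t)\in\Om\times(0,T),\\
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\quad u=0, &(x,t)\in\pa\Om\times(0,T),\\
(n,c,u)(x,0)=(n_0,c_0,u_0)(x), &x\in\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^3$ is a bounded domain with smooth boundary and outer normal $\nu$, $\kappa\in\{0,1\}$, and $S$ takes values in $\R^{3\times3}$. For the signal we impose either
\begin{equation}\label{D}
c=\cs\quad\text{on }\pa\Om\times(0,T)
\end{equation}
with a constant $\cs>0$, or
\begin{equation}\label{N}
\nabla c\cdot\nu=0\quad\text{on }\pa\Om\times(0,T).
\end{equation}

The model goes back to Tuval et al.\ \cite{T}. Bacteria of density $n$ swim towards oxygen of concentration $c$, consume it, and drive the fluid velocity $u$ through the potential $\phi$. Condition \eqref{D} is the one used in \cite{T} where the drop meets the air, while \eqref{N} describes an insulated container.

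For constant scalar $S>0$ and under \eqref{N}, the analysis rests on a combination of $\int_\Om n\ln n$ and $\int_\Om|\nabla c|^2/c$ in which the cross-diffusive contributions cancel. It yields global classical solutions in the plane and global weak solutions of the three-dimensional Stokes system \cite{W12}. Shi, Wang and Yang recently obtained large-data classical solutions for the Stokes system in $\R^3$ \cite{SWY1}, and for the fluid-free system in bounded domains of any dimension \cite{SWY2}.

Cells swimming close to a surface, however, experience a rotational bias. This leads to sensitivities consisting of a scalar and an antisymmetric part \cite{XO}, for which the cancellation is lost in general. For bounded matrix-valued $S$ and under \eqref{N}, global classical solutions were constructed for small $\|c_0\|_{L^\infty(\Om)}$ in the planar fluid-free case \cite{LSWX}. Cao \cite{C} extended this to the planar Navier--Stokes and the three-dimensional Stokes system, and remarked that such a size restriction appears to be needed. The three-dimensional Navier--Stokes system was treated near equilibria in \cite{CL}. The large-data generalized solutions of \cite{W15} leave open whether singularities occur. Under \eqref{D} we refer to \cite{WWX} for generalized solutions and to \cite{LW} for radial solutions, both with scalar sensitivity.

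The closest blow-up results concern radial parabolic-elliptic consumption systems with \eqref{D}, in which the cell diffusion degenerates at large densities. For repulsive taxis they are due to Wang and Winkler \cite{WW}, Ahn and Winkler \cite{AW}, and Ahn, Kang and Kim \cite{AKK}; see \cite{ZL} for superlinear fluxes and further variants. For attractive taxis with diffusivity $(1+n)^{-\alpha}$, radial solutions can blow up if $\alpha>1$ but are bounded if $\alpha<1$, and in particular for linear diffusion; see \cite{W26} and the references there. We know of no published example of blow-up in \eqref{eq}, with or without fluid, for a bounded sensitivity.

Our purpose is to give such an example. It requires no symmetry of the domain, no weakening of the diffusion and no repulsion.

We first fix some notation. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, $\mathcal P$ for the Helmholtz projection and $A$ for the Stokes operator. Recall that in the solenoidal subspace of $L^2(\Om)$,
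\begin{equation}\label{stokes}
\|A^\alpha e^{-tA}\|\le C_\alpha t^{-\alpha},\qquad \|A^{1/2}w\|_2=\|\nabla w\|_2,\qquad D(A^\alpha)\hookrightarrow L^\infty(\Om)\ \text{ if }\alpha>\tfrac34 .
\end{equation}
Moreover, if $1<p<\infty$, $0<t\le1$ and $w_t+Aw=\mathcal Pf$ with $w(0)=0$, then by \cite{GS}
\begin{equation}\label{maxreg}
\int_0^t\big(\|w_t\|_p^p+\|w\|_{W^{2,p}(\Om)}^p\big)\le C_p\int_0^t\|f\|_p^p .
\end{equation}
Our main result is the following.

\begin{thm}\label{th1}
There is an absolute constant $\Lambda>0$ with the following property. Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, and let $x_0\in\pa\Om$, $\phi\in C^\infty(\bOm)$, $\kappa\in\{0,1\}$, $\cs>0$ and $m>0$. Then there exist $S\in C^\infty(\bOm\times[0,\infty)^2;\R^{3\times3})$ with
\begin{equation}\label{S}
S=\chi I+R,\qquad \chi\ge0,\qquad R^{\top}=-R,\qquad |S|\le\frac{\Lambda}{\cs},
\end{equation}
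a time $T\in(0,\infty)$, and smooth data with $n_0>0$, $\int_\Om n_0\le m$ and $0<c_0\le\cs$, such that \eqref{eq}--\eqref{D} has a solution which is smooth in $\bOm\times[0,T)$ and satisfies, with some $C>0$,
\begin{equation}\label{rate}
\frac{C^{-1}}{T-t+|x-x_0|^2}\le n(x,t)\le\frac{C}{T-t+|x-x_0|^2},\qquad \|\nabla u(\cdot,t)\|_2\le C
\end{equation}
for all $x\in\bOm$ and $t\in[0,T)$.
\end{thm}

\begin{remark}
Smooth solutions are unique, by the usual $L^2$ estimate for differences, so these data admit no global smooth solution. By \eqref{S} we have $S\nabla c\cdot\nabla c\ge0$, that is, taxis never points down the oxygen gradient. By \eqref{rate}, $\int_\Om n\ln n$, the norms $\|n\|_p$ with $p<\frac32$, and the enstrophy of the fluid all remain bounded up to the blow-up time.
\end{remark}

The singularity does not depend on the presence of the fluid.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{th1} also holds for the system $n_t=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)$, $c_t=\Delta c-nc$, with the no-flux condition for $n$ and with \eqref{D}.
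\end{cor}

Theorem \ref{th1} concerns \eqref{D}. We do not decide whether the smallness assumption of \cite{C} can be dropped in three dimensions under \eqref{N}. We do show that the oxygen supply is essential for a singularity of the above kind.

\begin{thm}\label{th2}
Let $\kappa=0$, $\phi\in W^{1,\infty}(\Om)$ and $T<\infty$, and let $S$ be continuous and bounded. Let $(n,c,u,P)$ be a classical solution of \eqref{eq}, \eqref{N} in $\bOm\times(0,T)$ with $n,c\ge0$. If
\[
\limsup_{t\nearrow T}\,(T-t)\|n(\cdot,t)\|_\infty<\infty,
\]
then $n$, $\nabla c$ and $u$ remain bounded as $t\nearrow T$.
\end{thm}

Designing a solution first and recovering the coefficients afterwards is a familiar way to obtain counterexamples for parabolic systems \cite{SJ,M}. Here the signal cannot be chosen, since it is determined by $n$. We need a concentrating density whose own signal has a nonvanishing gradient pointing the right way. The signal must also decrease strictly in time, so that it can serve as a clock and make $S$ autonomous. To achieve this we make the collapsing core much wider than the diffusion length, and store the mass that feeds it in a cone away from the wall.

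The paper is organized as follows. Section 2 introduces a problem with prescribed drift and states what we need from it. Section 3 constructs self-similar profiles in a half-space. Sections 4 and 5 show that the solution in $\Om$ stays close to them. Section 6 recovers $S$ and proves Theorem \ref{th1}, and Section 7 proves Theorem \ref{th2}.

\section{An auxiliary problem}
From now on $\theta:=T-t$. Let $b\in C^\infty(\bOm\times[0,T);\R^3)$ vanish near $\pa\Om\times[0,T)$, and let $\hat n_0\in C^\infty(\bOm)$ be positive with $\nabla\hat n_0\cdot\nu=0$. We consider
\begin{equation}\label{aux}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nb),\qquad c_t+u\cdot\nabla c=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,\\
\nabla n\cdot\nu=0,\quad c=\cs,\quad u=0\qquad\text{on }\pa\Om,\\
(n,c,u)(\cdot,0)=(\hat n_0,\cs,0).
\end{cases}
\end{equation}
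The equations for $(n,u)$ do not involve $c$. They are solved by the standard contraction argument of \cite[Lemma 2.1]{W12}, after which $c$ solves a linear problem. Together with parabolic regularity and the maximum principle this gives the following lemma.

\begin{lem}\label{local}
There are $T_{\max}\in(0,T]$ and a solution of \eqref{aux} which is smooth in $\bOm\times(0,T_{\max})$, with $n,c\in C(\bOm\times[0,T_{\max}))$ and $u\in C([0,T_{\max});D(A^{7/8}))$. It satisfies $n>0$, $0<c\le\cs$ and $\int_\Om n=\int_\Om\hat n_0$. If $T_{\max}<T$, then $\|n\|_\infty+\|A^{7/8}u\|_2$ is unbounded on $(0,T_{\max})$.
\end{lem}

By a chart at $x_0$ we mean a diffeomorphism $y=\Phi(x)$ of a neighbourhood of $x_0$ in $\bOm$ onto $\{|y|<r_0,\ y_3\ge0\}$ with $\Phi(x_0)=0$. Conditions on $y$ tacitly include that $x$ lies in this neighbourhood.

\begin{proposition}\label{prop}
There is an absolute constant $\Lambda$ such that, under the assumptions of Theorem \ref{th1}, one can choose a chart at $x_0$, numbers $0<\theta_0<T\le r_0^2/16$, and $b$ and $\hat n_0$ with $\int_\Om\hat n_0\le m$, so that $T_{\max}=T$, \eqref{rate} holds, and the following statements are true.
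\begin{enumerate}
\item[(i)] $b$ is supported in $\{y_3\ge\theta,\ |y|\le2\sqrt\theta\}$.
\item[(ii)] In $\U:=\{(x,t):\ 0<\theta<\theta_0,\ y_3>0,\ |y|<3\sqrt\theta\}$ we have
\[
c_t<0,\qquad\nabla c\ne0,\qquad b\cdot\nabla c\ge0,\qquad 2|b|\le\frac\Lambda\cs|\nabla c| .
\]
\item[(iii)] If $y_3>0$ and $0<9\theta\le|y|^2<4\theta_0$, then $c(x,T-\theta)<c(x,T-|y|^2/4)$.
\end{enumerate}
\end{proposition}

The proof occupies Sections 3--5.

\section{Self-similar profiles}
Let $H:=\{y\in\R^3:y_3>0\}$ and $X:=(\bH\times[0,\infty))\setminus\{(0,0)\}$. We consider functions of $(y,\theta)$ and write
\[
\pa_t:=-\pa_\theta,\qquad \rho:=|y|,\qquad\omega:=y_3/\rho,\qquad q:=\theta+\rho^2 .
\]
A function $f$ has degree $j$ if $f(\lambda y,\lambda^2\theta)=\lambda^jf(y,\theta)$ for all $\lambda>0$. We work with a small diffusivity $\ep\in(0,\frac1{32}]$, which will later be absorbed into the chart.

\subsection{The density and its flux}
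The function
\[
h:=\frac1\rho\int_0^\infty e^{-s\rho-\ep s^2\theta}\,ds=\frac1{\rho^2}\int_0^\infty e^{-s-\ep s^2\theta/\rho^2}\,ds
\]
has degree $-2$, is smooth for $\rho>0$ and $\theta\ge0$, decreases in $\rho$, and solves $h_t=\ep\Delta h\ge0$. Also $(1-2\ep\theta\rho^{-2})\rho^{-2}\le h\le\rho^{-2}$. Fix a smooth concave function $\Upsilon$ with $\Upsilon(s)=s$ for $s\le1$ and $\Upsilon(s)=2$ for $s\ge3$, and put $N_1:=\theta^{-1}\Upsilon(\theta h)$. Then $\pa_\rho N_1\le0$,
\begin{equation}\label{N1}
N_1=\frac2\theta\quad\text{if }\rho\le\tfrac12\sqrt\theta,\qquad N_1=h\quad\text{if }\rho\ge\sqrt\theta,
\end{equation}
and, by concavity,
\[
\pa_tN_1=\Upsilon'(\theta h)h_t+\theta^{-2}\big(\Upsilon(\theta h)-\theta h\Upsilon'(\theta h)\big)\ge0 .
\]
At $\theta=1$ define
\[
F(\rho):=\int_0^\rho(\ep\Delta N_1-\pa_tN_1)\,s^2ds=\ep\rho^2\pa_\rho N_1-\int_0^\rho\pa_tN_1\,s^2ds .
\]
Thus $F\le0$ and $F=-\frac23\rho^3$ for $\rho\le\frac12$. For $\rho\ge1$, $F$ equals a constant $-k$, where $\frac1{12}\le k\le C$ uniformly in $\ep$.

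The number $k$ measures the mass that has to be supplied to $N_1$. To provide it, fix two functions independent of $\ep$:
\begin{itemize}
\item $\beta_1\in C^\infty(\R)$, positive on $(1,2)$, zero elsewhere, nonincreasing on $[\frac32,2]$, with $\int\beta_1s^2ds=2$;
\item $a\in C^\infty([0,1])$, nondecreasing, zero on $[0,\frac12]$, positive on $(\frac12,1]$, with $\int_0^1a=1$.
\end{itemize}
Set
\[
\beta:=k\beta_1,\qquad N_2:=\theta^{-1}\beta(\rho/\sqrt\theta)\,a(\omega),\qquad N:=N_1+N_2 .
\]
Then $N$ is positive and smooth on $X$, has degree $-2$, and satisfies $\pa_3N=0$ on $\pa H$. In particular $N$ is comparable to $q^{-1}$, and $|D_y^jN|\le C_jq^{-1-j/2}$.

\begin{lem}\label{flux}
If $\ep$ is small, there is a field $J\in C^\infty(\bH\times(0,\infty);\R^3)$ of degree $-3$ such that
\begin{equation}\label{NJ}
N_t=\ep\Delta N-\nabla\cdot J,\qquad J=0\ \text{ for }\rho\ge2\sqrt\theta,\qquad J_3=0\ \text{ on }\pa H.
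\end{equation}
At $\theta=1$ it has the form
\begin{equation}\label{Jform}
J=-g\,\frac y\rho-\alpha\beta\,Y,\qquad Y:=\rho^2\nabla\omega=\rho e_3-\omega y,
\end{equation}
where $g\ge\frac12a\beta$ everywhere and $0\le\alpha\le C$ for $1\le\rho\le2$.
\end{lem}
\begin{proof}
It suffices to work at $\theta=1$. Let $E(\rho):=\frac12\int_0^\rho\beta s^2ds$, so that $E=k$ for $\rho\ge2$. Define $J$ by \eqref{Jform} with
\[
-\rho^2g:=F+E+a\Big(\ep\rho^2\beta'-\frac{\rho^3}2\beta\Big),\qquad
\alpha:=\frac{\int_0^\omega(1-a)}{2(1-\omega^2)}-\frac{\ep}{\rho^2}a'(\omega).
\]
The integral $\int_0^\omega(1-a)$ is concave in $\omega$, is positive on $(0,1)$, and has simple zeros at $0$ and $1$. Hence the first term in $\alpha$ is smooth on $[0,1]$ and positive on $(0,1]$. Since $a'=0$ on $[0,\frac12]$, the bounds on $\alpha$ hold for small $\ep$, and $\alpha=0$ for $\omega=0$. We also have $J=-\frac23y$ near $0$ and $J=0$ for $\rho\ge2$. So $J$ is smooth and $J_3=0$ on $\pa H$.

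The inequality $g\ge\frac12a\beta$ follows from $F+E+\ep a\rho^2\beta'\le0$. This is clear for $\rho\le1$ and for $\rho\ge\frac32$. For $1\le\rho\le\frac32$ it holds if $\ep$ is small, because $F+E\le-k/C$ and $|\beta'|\le Ck$ there.

Finally, $\nabla\cdot(fY)=\pa_\omega((1-\omega^2)f)$ for $f=f(\rho,\omega)$, and
\[
\rho^{-2}\Big(\ep\rho^2\beta'-\frac{\rho^3}2\beta\Big)'=\ep\Delta\beta-\beta-\frac\rho2\beta'-\frac\beta2 .
\]
Therefore
\begin{align*}
\nabla\cdot J&=\ep\Delta N_1-\pa_tN_1+\frac\beta2(1-a)+a\Big(\ep\Delta\beta-\beta-\frac\rho2\beta'\Big)
-\frac\beta2(1-a)+\frac{\ep\beta}{\rho^2}\big((1-\omega^2)a'\big)'\\
&=\ep\Delta N-N_t .\qedhere
\end{align*}
\end{proof}

\subsection{The signal}
The Dirichlet heat kernel of $\pa_t-\ep\Delta$ in $H$ is
\[
G(y,z,s)=(4\pi\ep s)^{-3/2}e^{-\frac{|y-z|^2}{4\ep s}}\big(1-e^{-\frac{y_3z_3}{\ep s}}\big),
\]
and it satisfies
\begin{equation}\label{survive}
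\int_HG(y,z,s)\,dz\le\frac{y_3}{\sqrt{\ep s}} .
\end{equation}
We put
\[
\G f(y,\theta):=\int_0^\infty\!\!\int_HG(y,z,s)f(z,\theta+s)\,dz\,ds,\qquad W:=\G N .
\]
The function $W$ has degree $0$, and it is bounded on $\{q=1\}$. Indeed, for $s\ge1$ we use \eqref{survive} and $N\le C/s$. For $s\le1$ we use $N\le C$ if $\theta\ge\frac12$, and $\int_HG\,|z|^{-2}dz\le C\rho^{-2}$ otherwise. Hence $W$ is a bounded positive solution of
\[
W_t=\ep\Delta W+N,\qquad W=0\ \text{ on }\pa H,
\]
and is smooth on $X$. By homogeneity $|\nabla W|\le Cq^{-1/2}$, and Hopf's lemma gives $\pa_3W>0$ on $\pa H$.

The next lemma is the main step. It is not immediate, since $\pa_tN$ changes sign.

\begin{lem}\label{clock}
If $\ep$ is small, there is $\mu>0$ such that $W_t\ge\mu\,y_3\,q^{-3/2}$ in $H\times(0,\infty)$.
\end{lem}
\begin{proof}
By homogeneity we may assume $q=1$. In this proof $C$ and $c_i$ are positive constants independent of $\ep$. We have $W_t=\G(\pa_tN_1)+\G(\pa_tN_2)$.

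For $16\le s\le17$ and $|z|\le2$, \eqref{N1} gives $\pa_tN_1(z,\theta+s)\ge2/18^2$. The box
\[
|z_1-y_1|<\sqrt\ep,\qquad|z_2-y_2|<\sqrt\ep,\qquad\sqrt\ep<z_3-y_3<2\sqrt\ep
\]
lies in $\{|z|\le2\}$, and on it $G\ge c_1\ep^{-3/2}\min\{1,y_3/\sqrt\ep\}$ for these $s$. Since $\pa_tN_1\ge0$ everywhere,
\begin{equation}\label{Z1}
\G(\pa_tN_1)\ge c_2\min\{1,y_3/\sqrt\ep\}\ge c_2y_3 .
\end{equation}

Write $\theta':=\theta+s$. The function $\pa_tN_2(\cdot,\theta')$ is bounded by $C\theta'^{-2}$ and is supported in
\[
Z_s:=\{z:\ \sqrt{\theta'}\le|z|\le2\sqrt{\theta'},\ z_3\ge|z|/2\}.
\]
In particular $\int_Hz_3|\pa_tN_2|\,dz\le C$. We claim that
\begin{equation}\label{dist}
\operatorname{dist}(y,Z_s)^2\ge c_3(1+s)\qquad\text{if }\theta'<\tfrac1{25}\text{ or }y_3\le\tfrac1{20}.
\end{equation}
If $\theta'<\frac1{25}$, then $s<1$, $|y|^2>\frac{24}{25}$ and $|z|<\frac25$ on $Z_s$. If $\theta'\ge\frac1{25}$ and $y_3\le\frac1{20}$, then $z_3-y_3\ge\frac14\sqrt{\theta'}$ on $Z_s$, and $\theta'\ge(1+s)/26$. This proves \eqref{dist}. Using $1-e^{-\sigma}\le\sigma$, we see that the values of $s$ covered by \eqref{dist} contribute to $|\G(\pa_tN_2)|$ at most
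\begin{equation}\label{Z2}
Cy_3\int_0^\infty(\ep s)^{-5/2}e^{-\frac{c_3(1+s)}{4\ep s}}ds\le C\ep^{-1}e^{-\frac{c_3}{4\ep}}\,y_3 .
\end{equation}
Together with \eqref{Z1}, this settles the case $y_3\le\frac1{20}$.

Let $y_3>\frac1{20}$. For $\theta'\ge\frac1{25}$, the function $\pa_tN_2/k$ is independent of $\ep$, uniformly continuous, and bounded by $C(1+s)^{-2}$. For $s$ in a bounded set, $G(y,\cdot,s)$ is an approximate identity as $\ep\to0$, uniformly in the present range of $y$. For $\theta'<\frac1{25}$ we have \eqref{Z2} and $\pa_tN_2(y,\theta')=0$. Consequently, uniformly as $\ep\to0$,
\[
\G(\pa_tN_2)(y,\theta)=\int_0^\infty\pa_tN_2(y,\theta+s)\,ds+o(1)=N_2(y,\theta)+o(1).
\]
Since $N_2\ge0$, the claim again follows from \eqref{Z1}.
\end{proof}

We now fix $\ep$ so that Lemmata \ref{flux} and \ref{clock} hold. From here on $N$, $J$ and $W$ are fixed functions. Since $W$ has degree $0$,
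\begin{equation}\label{radial}
y\cdot\nabla W=2\theta W_t\ge2\mu\,\theta\,y_3\,q^{-3/2}.
\end{equation}

\begin{lem}\label{angle}
For $\theta>0$ and $\rho>0$ we have $Y\cdot\nabla W\ge0$, with strict inequality if $\omega<1$.
\end{lem}
\begin{proof}
Like $N$, the function $W$ depends only on $(\rho,\omega,\theta)$, and $Y\cdot\nabla W=(1-\omega^2)W_\omega$. The operator $y_1\pa_3-y_3\pa_1$ commutes with $\Delta$. Hence the bounded function
\[
w:=y_1\pa_3W-y_3\pa_1W=\frac{y_1}\rho W_\omega
\]
satisfies $w_t-\ep\Delta w=\frac{y_1}\rho N_\omega\ge0$ in $\{y_1>0,\ y_3>0\}$. It vanishes for $y_1=0$ and is positive for $y_3=0<y_1$. Comparison starting from $\theta+s$ gives $w(y,\theta)\ge-C\int_HG(y,z,s)\,dz$. By \eqref{survive}, letting $s\to\infty$ yields $w\ge0$. The strong maximum principle then shows that $w>0$ for $y_1>0$, which proves the lemma.
\end{proof}

\subsection{Perturbations of the signal}
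Define
\[
K_1:=\{y\in\bH,\ \rho\le3,\ \theta=1\},\qquad K_2:=\{y\in\bH,\ \rho=1,\ 0<\theta\le\tfrac14\},
\]
\[
[f]:=\sup_{K_1}\big(|\nabla f|+|D^2f|+|\nabla f_t|\big)+\sup_{K_2}|\nabla f| .
\]

\begin{lem}\label{open}
There are $\eta,\mu_1>0$ such that every smooth $V$ which vanishes on $\pa H$ and obeys $[V-W]\le\eta$ satisfies
\begin{equation}\label{open1}
V_t\ge\mu_1y_3,\qquad|\nabla V|\ge\mu_1,\qquad J\cdot\nabla V\le0\qquad\text{on }K_1,
\end{equation}
\begin{equation}\label{open2}
V(y,\theta)>V(y,\tfrac14)\qquad\text{if }\rho=1,\ y_3>0,\ 0<\theta\le\tfrac19 .
\end{equation}
\end{lem}
\begin{proof}
The functions $(V-W)_t$ and $y\cdot\nabla(V-W)$ vanish on $\pa H$, so on $K_1$ they are bounded by $C\eta y_3$. For small $\eta$, Lemma \ref{clock} and \eqref{radial} thus give $V_t\ge\mu_1y_3$ and $\pa_\rho V\ge\mu_1\omega$ there, with $\mu_1>0$ independent of $\eta$. By \eqref{radial} and Hopf's lemma, $\nabla W$ has no zero on the compact set $K_1$. This gives the second inequality in \eqref{open1}, after decreasing $\mu_1$ and $\eta$.

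By \eqref{Jform},
\[
J\cdot\nabla V=-g\,\pa_\rho V-\alpha\beta\,Y\cdot\nabla V .
\]
The first term is nonpositive, and the second vanishes unless $1\le\rho\le2$. On the compact set where $1\le\rho\le2$ and $\omega\le\frac34$, Lemma \ref{angle} gives $Y\cdot\nabla V\ge0$ for small $\eta$. Where $\omega\ge\frac34$, Lemmata \ref{flux} and \ref{angle} give
\[
J\cdot\nabla V\le\beta\big(-\tfrac38a(\tfrac34)\mu_1+C\eta\big)\le0
\]
for small $\eta$.

Finally, integration along a meridian of the unit sphere shows that $|V-W|\le\frac\pi2\eta y_3$ on $K_2$. In the situation of \eqref{open2}, Lemma \ref{clock} gives $W(y,\theta)-W(y,\frac14)\ge y_3/C$. Hence \eqref{open2} holds for small $\eta$.
\end{proof}

\begin{lem}\label{nonlin}
There is $\delta\in(0,1)$ such that every classical solution $V$ of
\begin{equation}\label{limit}
V_t=\ep\Delta V+\delta N(1-V)\ \text{ in }H\times(0,\infty),\qquad V=0\ \text{ on }\pa H,\qquad0\le V\le1,
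\end{equation}
satisfies $[\delta^{-1}V-W]\le\eta/2$.
\end{lem}
\begin{proof}
Apply Duhamel's formula from $\theta+s$ and let $s\to\infty$, using \eqref{survive}. This gives $V=\delta\,\G(N(1-V))$. Hence $0\le V\le\delta W\le C\delta$, and $\delta^{-1}V-W=-\G(NV)$ is bounded by $C\delta$.

Now $N$ is smooth on $X$, and $K_1\cup K_2$ is relatively compact in $X$. Local Schauder estimates, applied first to $V$ and then to $\G(NV)$, yield $[\G(NV)]\le C\delta$, with $C$ independent of $\delta$.
\end{proof}

We fix this $\delta$. Note that $\ep,\eta,\mu_1$ and $\delta$ are absolute constants.

\section{A priori estimates for $n$ and $u$}
Let $\Phi$ be $\sqrt\ep$ times a system of boundary normal coordinates which is orthonormal at $x_0$. Then
\[
y_3=d(x):=\sqrt\ep\,\operatorname{dist}(x,\pa\Om),
\]
the derivative $\pa_\nu$ corresponds to $-\sqrt\ep\,\pa_3$ on the boundary, and
\begin{equation}\label{lap}
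\Delta_x=\sum_{i,j}a_{ij}(y)\pa_i\pa_j+\sum_ia_i(y)\pa_i,\qquad a_{ij}(0)=\ep\delta_{ij},
\end{equation}
with smooth coefficients. We take $r_0$ so small that $|(D\Phi)^{-1}|\le2/\sqrt\ep$.

Let $\zeta=\zeta(|y|)$ be a smooth cut-off function which equals $1$ for $|y|\le r_0/2$ and vanishes for $|y|\ge3r_0/4$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For $T\le\min\{1,r_0^2/16\}$ and $m_0>0$ we define
\begin{equation}\label{defb}
\hat n:=\zeta\delta N(y,\theta)+(1-\zeta)m_0,\qquad\hat n_0:=\hat n(\cdot,0),\qquad
b:=\psi\Big(\frac{y_3}\theta\Big)(D\Phi)^{-1}\frac{J(y,\theta)}{N(y,\theta)} .
\end{equation}
Outside the chart, $\hat n=m_0$ and $b=0$. Then $\pa_\nu\hat n=0$, and $b$ satisfies Proposition \ref{prop}(i). Since $N\le C\rho^{-2}$, we can fix $r_0$ and $m_0$ so small that $\int_\Om\hat n_0\le m$ for all such $T$. In this section and the next, constants may depend on $\Om,x_0,\phi$ and $m$, but not on $T$.

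\begin{lem}\label{consist}
We have $|b|+|\nabla\ln\hat n|\le C\theta^{-1/2}$, $|\nabla\cdot b|\le C\theta^{-1}$ and
\[
|\hat n_t-\Delta\hat n+\nabla\cdot(\hat nb)|\le C\big(\theta^{-1/2}+\theta^{-1}\mathbf 1_{\{d\le2\theta\}}\big)\hat n .
\]
\end{lem}
\begin{proof}
Outside $\{|y|<r_0/2\}$ we have $b=0$, while $\hat n$, $1/\hat n$ and the derivatives of $\hat n$ are bounded. Inside this set $\hat n=\delta N$, and \eqref{lap} gives
\[
|\Delta_xN-\ep\Delta_yN|\le C(|y|q^{-2}+q^{-3/2})\le C\theta^{-1/2}N .
\]
On the support of $J$, the function $N$ is comparable to $\theta^{-1}$. Moreover $|J|\le C\theta^{-3/2}$, $|\nabla J|\le C\theta^{-2}$ and, by \eqref{NJ}, $|J_3|\le Cy_3\theta^{-2}$. Hence
\[
\big|\nabla_y\cdot\big((1-\psi)J\big)\big|=\big|(1-\psi)\nabla_y\cdot J-\theta^{-1}\psi'J_3\big|\le C\theta^{-1}N\,\mathbf 1_{\{y_3\le2\theta\}} .
\]
For any field $f$ we have $\nabla_x\cdot((D\Phi)^{-1}f)=\nabla_y\cdot f+O(|f|)$. All the assertions follow from these bounds and \eqref{NJ}.
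\end{proof}

The error $\theta^{-1}$ is not integrable in time. It is confined to a layer much thinner than $\sqrt\theta$, however, and can be absorbed by diffusion.

\begin{lem}\label{compare}
Let $T$ be small. If $\|u(\cdot,t)\|_\infty\le\theta^{-1/4}$ on $[0,t_1]\subset[0,T_{\max})$, then
\begin{equation}\label{close}
|\ln(n/\hat n)|\le CT^{1/4}\qquad\text{in }\bOm\times[0,t_1].
\end{equation}
\end{lem}
\begin{proof}
Fix a smooth concave function $\gamma$ on $[0,\infty)$ with $\gamma''=-1$ on $[0,2]$ which is constant on $[4,\infty)$, and let
\[
\sigma:=\theta\,\gamma(d/\theta)-\sqrt\theta\,\gamma(d/\sqrt\theta).
\]
For small $T$ this function is smooth, and $\pa_\nu\sigma=0$. Since $|\nabla d|^2=\ep$ near $\pa\Om$,
\[
|\sigma|\le C\sqrt\theta,\qquad|\nabla\sigma|\le C,\qquad|\sigma_t|\le C\theta^{-1/2},\qquad
-\Delta\sigma\ge\ep\theta^{-1}\mathbf 1_{\{d\le2\theta\}}-C\theta^{-1/2}.
\]
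Let $\mathcal Lw:=w_t+u\cdot\nabla w-\Delta w+\nabla\cdot(wb)$. By Lemma \ref{consist} and the assumption on $u$,
\[
|\mathcal L\hat n|\le C_1\big(\theta^{-3/4}+\theta^{-1}\mathbf 1_{\{d\le2\theta\}}\big)\hat n .
\]
Put $\Sigma:=\ep^{-1}C_1\sigma+L(2T^{1/4}-\theta^{1/4})$ and $n^\pm:=\hat ne^{\pm\Sigma}$. Then
\begin{align*}
\pm\frac{\mathcal Ln^\pm}{n^\pm}
&=\pm\frac{\mathcal L\hat n}{\hat n}+\Sigma_t-\Delta\Sigma+(u+b-2\nabla\ln\hat n)\cdot\nabla\Sigma\mp|\nabla\Sigma|^2\\
&\ge\Big(\frac L4-C_2\Big)\theta^{-3/4},
\end{align*}
where $C_2$ is independent of $L$ and $T$. We fix $L\ge4C_2$ so large that $\Sigma\ge0$ at $t=0$. Since $\mathcal Ln=0$ and $\pa_\nu n^\pm=0$, the comparison principle gives $n^-\le n\le n^+$. As $|\Sigma|\le CT^{1/4}$, this proves \eqref{close}.
\end{proof}

\begin{lem}\label{fluid}
If $T$ is small, then $T_{\max}=T$ and \eqref{close} holds in $\bOm\times[0,T)$. Moreover, for all $t\in(0,T)$,
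\begin{equation}\label{ubounds}
\|u(\cdot,t)\|_\infty\le\theta^{-1/4},\qquad\|\nabla u(\cdot,t)\|_2\le1,\qquad
\int_0^t\big(\|u_t\|_6^6+\|u\|_{W^{2,6}(\Om)}^6\big)\le C\theta^{-7/2}.
\end{equation}
\end{lem}
\begin{proof}
Suppose that the first two inequalities in \eqref{ubounds} hold on $[0,t_1]$, as they do for small $t_1$. Then \eqref{close} gives $\|n\|_2\le C\theta^{-1/4}$, so that
\[
\|n\nabla\phi-\kappa(u\cdot\nabla)u\|_2\le C\theta^{-1/4}.
\]
By \eqref{stokes},
\[
\|A^\alpha u(\cdot,t)\|_2\le C\int_0^t(t-s)^{-\alpha}(T-s)^{-1/4}ds\qquad\text{for }t\le t_1 .
\]
For $\alpha=\frac12$ this yields $\|\nabla u\|_2\le CT^{1/4}$. For $\alpha=\frac78$ we use $(T-s)^{-1/4}\le\theta^{-3/16}(t-s)^{-1/16}$ and obtain
\[
\|u\|_\infty\le C\|A^{7/8}u\|_2\le CT^{1/16}\theta^{-3/16}\le CT^{1/8}\theta^{-1/4}.
\]
For small $T$ both assumed inequalities are thus strictly improved. By continuity they hold on $[0,T_{\max})$, and Lemma \ref{local} then shows that $T_{\max}=T$.

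Next, $\|u\|_6\le C$ and $\|n\|_6^6\le C\theta^{-9/2}$. For each $\lambda>0$, interpolation gives
\[
\|(u\cdot\nabla)u\|_6\le C\|u\|_\infty\|u\|_6^{1/2}\|u\|_{W^{2,6}(\Om)}^{1/2}\le\lambda\|u\|_{W^{2,6}(\Om)}+C_\lambda\theta^{-1/2}.
\]
The last inequality in \eqref{ubounds} follows from \eqref{maxreg} with $p=6$ by absorption. The absorbed term is finite: we have $u\in C([0,t];W^{1,4}(\Om))$, so \eqref{maxreg} with $p=4$ and interpolation give $\nabla u\in L^6(\Om\times(0,t))$.
\end{proof}

\section{Passing to the limit}
We now transfer the properties of $W$ to the actual signal. For $r>0$ let
\[
v_r(y,\theta):=1-\frac1\cs\,c\big(\Phi^{-1}(ry),T-r^2\theta\big).
\]

\begin{lem}\label{blow}
If $T$ is small, then $[\delta^{-1}v_r-W]\le\eta$ for all $r\in(0,T]$.
\end{lem}
\begin{proof}
Suppose that this fails for $T=T_j\to0$ and some $r_j\le T_j$. Write $v_j$ for the corresponding functions, and put
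\[
n_j:=r_j^2\,n,\qquad u_j:=r_j\,D\Phi\,u,\qquad\text{both evaluated at }\big(\Phi^{-1}(r_jy),T_j-r_j^2\theta\big).
\]
Since $T_j/r_j^2\to\infty$, their domains exhaust $Q:=\bH\times(0,\infty)$. We have $0\le v_j\le1$, $v_j=0$ on $\pa H$, and
\begin{equation}\label{vj}
\pa_tv_j=\sum_{i,l}a_{il}(r_jy)\pa_i\pa_lv_j+r_j\sum_ia_i(r_jy)\pa_iv_j-u_j\cdot\nabla v_j+n_j(1-v_j).
\end{equation}
Below we use the local $L^p$ and Schauder estimates up to the boundary, and the embedding $W^{2,1}_6\hookrightarrow C^{7/6,7/12}$; see \cite[Chapters II and IV]{LSU}.

\emph{The coefficients.} By \eqref{ubounds}, $\|u_j(\cdot,\theta)\|_{L^6}\le Cr_j^{1/2}$ for all $\theta$. On each compact subset of $Q$, the integrals of $|\pa_tu_j|^6$ and $|D^2u_j|^6$ are at most $Cr_j^{18-5-7}=Cr_j^6$. Thus $u_j\to0$ in $W^{2,1}_{6,loc}(Q)$.

By \eqref{close}, $n_j/(\delta N)\to1$ uniformly on bounded sets. By Lemma \ref{consist}, $n_j$ solves a Neumann problem with the same principal part as \eqref{vj}, whose lower order coefficients are bounded on compact subsets of $Q$, uniformly in $j$. Hence $(n_j)$ is bounded in $W^{2,1}_{6,loc}(Q)$.

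\emph{Compactness near $K_2$.} On subsets of $Q$ which are relatively compact in $X$, the functions $n_j$ are uniformly bounded, and the drift in \eqref{vj} is bounded in $L^6$. Since $6>5$, the $L^p$ estimates bound $v_j$ in $W^{2,1}_6$ on such sets. Therefore $(\nabla v_j)$ is bounded and equicontinuous on $K_2$.

\emph{Compactness near $K_1$.} On compact subsets of $Q$ the coefficients in \eqref{vj} are uniformly H\"older continuous. So $(v_j)$ is bounded there in $C^{2+\lambda,1+\lambda/2}$ for some $\lambda>0$. The function $\pa_tv_j$ vanishes on $\pa H$ and solves the time derivative of \eqref{vj}, whose inhomogeneity
\[
(1-v_j)\pa_tn_j-\pa_tu_j\cdot\nabla v_j
\]
is locally bounded in $L^6$. Thus $(\pa_tv_j)$ is bounded in $W^{2,1}_{6,loc}(Q)$, and $(\nabla\pa_tv_j)$ is bounded and equicontinuous on $K_1$.

Along a subsequence, $v_j$ therefore converges to a classical solution $V$ of \eqref{limit}, and $[v_j-V]\to0$. Lemma \ref{nonlin} now gives $[\delta^{-1}v_j-W]\le\eta$ for large $j$, a contradiction.
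\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $T$ so small that Lemmata \ref{fluid} and \ref{blow} hold, and let $\theta_0:=T^2/9$. Statement (i) and the bound on the mass were noted after \eqref{defb}. The estimates \eqref{rate} follow from \eqref{close} and \eqref{ubounds}, because $N$ is comparable to $q^{-1}$.

Let $(x,t)\in\U$. We apply \eqref{open1} to $V=\delta^{-1}v_r$ with $r=\sqrt\theta$, at the point $(y/r,1)$. Regarding $c$ as a function of $(y,t)$, we obtain
\[
c_t<0,\qquad|\nabla_yc|\ge\delta\mu_1\cs\,\theta^{-1/2},\qquad b\cdot\nabla_xc=\frac\psi N\,J\cdot\nabla_yc\ge0 .
\]
Now $|J|/N\le C\theta^{-1/2}$ with an absolute constant, and $|(D\Phi)^{-1}|\le2/\sqrt\ep$. Hence (ii) holds with an absolute constant $\Lambda$. Statement (iii) is \eqref{open2} for $V=\delta^{-1}v_r$ with $r=|y|<2\sqrt{\theta_0}\le T$.
\end{proof}

\section{Construction of the sensitivity}
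It remains to write $b$ in the form $S(x,n,c)\nabla c$. We use $c$ to read off the time, and a cut-off in $n$ to keep $S$ smooth near $x_0$.

\begin{proof}[Proof of Theorem \ref{th1}]
Take the objects provided by Proposition \ref{prop}. In $\U$ define
\[
\tilde S:=\frac{b\cdot\nabla c}{|\nabla c|^2}\,I+\frac{b\otimes\nabla c-\nabla c\otimes b}{|\nabla c|^2}.
\]
By (ii), $\tilde S$ is smooth and has the properties \eqref{S}. Also $\tilde S\nabla c=b$, and $\tilde S=0$ wherever $b=0$.

For fixed $x$, the set $\{t:(x,t)\in\U\}$ is an interval on which $c_t<0$. Hence $(x,t)\mapsto(x,c(x,t))$ is a diffeomorphism of $\U$ onto an open set $\mathcal O\subset\Om\times(0,\infty)$. We denote its inverse by $(x,z)\mapsto(x,\tau(x,z))$.

By (i) and \eqref{rate}, there is $\xi_0>0$ such that $\theta n\ge2\xi_0$ wherever $b\ne0$. Choose smooth functions $\xi,\vartheta:[0,\infty)\to[0,1]$ with
\[
\xi=0\text{ on }[0,\xi_0],\quad\xi=1\text{ on }[2\xi_0,\infty),\qquad
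\vartheta=1\text{ on }[0,\tfrac13\theta_0],\quad\vartheta=0\text{ on }[\tfrac23\theta_0,\infty).
\]
For $(x,w,z)\in\bOm\times[0,\infty)^2$ put
\[
S(x,w,z):=\begin{cases}
\vartheta(T-\tau)\,\xi\big((T-\tau)w\big)\,\tilde S(x,\tau),\quad\tau=\tau(x,z),&\text{if }(x,z)\in\mathcal O,\\
0&\text{otherwise.}
\end{cases}
\]
Clearly \eqref{S} holds. If $w\le M$ and $S(x,w,z)\ne0$, then $(x,\tau(x,z))$ lies in
\[
\big\{\xi_0/M\le\theta\le\tfrac23\theta_0,\quad y_3\ge\theta,\quad|y|\le2\sqrt\theta\big\},
\]
which is a compact subset of $\U$. As $M$ is arbitrary, $S$ is smooth, and it vanishes for $x\in\pa\Om$.

We claim that
\begin{equation}\label{closed}
S(x,n(x,t),c(x,t))\nabla c(x,t)=b(x,t)\qquad\text{for }x\in\bOm\text{ and }0<\theta\le\tfrac13\theta_0 .
\end{equation}
If $(x,t)\in\U$, then $\tau(x,c(x,t))=t$, and \eqref{closed} follows from the choice of $\xi$ and $\vartheta$.

If $(x,t)\notin\U$, then $b(x,t)=0$. Suppose that $S(x,n(x,t),c(x,t))\ne0$. Then $c(x,t)=c(x,t')$ for some $(x,t')\in\U$ with $b(x,t')\ne0$. By (i) we have $y_3>0$ and $|y|^2\le4(T-t')<4\theta_0$. Since $(x,t)\notin\U$, it follows that $9\theta\le|y|^2$. But now (ii) and (iii) give
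\[
c(x,t')\ge c(x,T-|y|^2/4)>c(x,t),
\]
a contradiction. This proves \eqref{closed}.

Thus $(n,c,u,P)$ is a smooth solution of \eqref{eq}--\eqref{D} on $[T-\frac13\theta_0,T)$. We take $T-\frac13\theta_0$ as the initial time. The stated properties of the data and \eqref{rate} are then contained in Lemma \ref{local} and Proposition \ref{prop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\kappa=0$ and $\phi=0$. Then $u\equiv0$ in \eqref{aux}.
\end{proof}

\section{The no-flux case}
Under \eqref{N}, the signal gradient can be of critical size at only boundedly many scales around any point. To see this we test with the backward heat kernel. This device goes back to \cite{GK} in the study of blow-up, and is used for the scalar consumption system in \cite{SWY2}.

We recall that for $0<s\le1$ the Neumann heat kernel $\Gamma(x,z,s)=\Gamma(z,x,s)$ of $\Om$ satisfies
\begin{equation}\label{gauss}
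\Gamma+\sqrt s\,|\nabla_z\Gamma|\le Cs^{-3/2}e^{-\frac{|x-z|^2}{Cs}},\qquad\Gamma\ge C^{-1}s^{-3/2}e^{-\frac{C|x-z|^2}{s}};
\end{equation}
see \cite[Lemma 2.2]{SWY2} and \cite{GSC}.

\begin{proof}[Proof of Theorem \ref{th2}]
After shifting time we may assume that $T\le1$, that the solution is classical up to $t=0$, and that $\|n\|_\infty\le C\theta^{-1}$. The maximum principle shows that $c$ is bounded.

\emph{Step 1: bounds for the drift.} Mass conservation gives $\|n\|_2\le C\theta^{-1/2}$. By \eqref{stokes} with $\alpha=\frac45$, it follows that $\|u\|_\infty\le C\theta^{-3/10}$. Let $f(t):=\sqrt\theta\,\|\nabla c(\cdot,t)\|_\infty$. For $2\theta\le T$, Duhamel's formula for $c$ on $(T-2\theta,t)$ gives
\[
f(t)\le C+C\theta^{1/5}\sup_{[0,t]}f ,
\]
so $f$ is bounded. Hence $B:=S\nabla c+u$ satisfies $|B|\le C\theta^{-1/2}$.

Fix $x_1\in\bOm$; no constant below depends on $x_1$. With $\Gamma_1(z,t):=\Gamma(x_1,z,\theta)$, condition \eqref{N} yields
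\[
\frac d{dt}\int_\Om\Gamma_1c^2=-2\int_\Om\Gamma_1\big(|\nabla c|^2+nc^2+c\,u\cdot\nabla c\big)\le-\int_\Om\Gamma_1|\nabla c|^2+C\theta^{-3/5}.
\]
Consequently
\begin{equation}\label{dini}
\int_0^T\!\!\int_\Om\Gamma_1|B|^2\le C .
\end{equation}

\emph{Step 2: growth from one scale to the next.} Let $\lambda\ge2$, and define
\[
r_k:=\sqrt T\lambda^{-k},\qquad t_k:=T-r_k^2,\qquad I_k:=[t_k,t_{k+1}],\qquad
M_k:=\sup_{x\in\Om}e^{-|x-x_1|/r_k}n(x,t_k).
\]
For $t\in I_k$,
\begin{equation}\label{duh}
n(x,t)=\int_\Om\Gamma(x,z,t-t_k)n(z,t_k)\,dz+\int_{t_k}^t\!\int_\Om\nabla_z\Gamma(x,z,t-s)\cdot(nB)(z,s)\,dz\,ds .
\end{equation}
By \eqref{gauss}, the first term is at most $C_0M_ke^{|x-x_1|/r_k}$, where $C_0\ge1$ is independent of $\lambda$. We now fix $\lambda:=(2C_0)^2$. Since $|B|\le C/r_k$ on $I_k$, \eqref{duh} and the singular Gronwall inequality give
\begin{equation}\label{crude}
n(x,t)\le CM_ke^{|x-x_1|/r_k}\qquad\text{for }t\in I_k .
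\end{equation}
We insert this into \eqref{duh} at $t=t_{k+1}$ and use
\[
e^{|z-x_1|/r_k-|x-x_1|/r_{k+1}}\le e^{2|x-z|/r_k}\,e^{-|z-x_1|/r_k}.
\]
The norm of $e^{2|x-z|/r_k}\nabla_z\Gamma(x,z,t_{k+1}-s)$ in $L^{6/5}(\Om\times I_k)$ is at most $Cr_k^{1/6}$. H\"older's inequality and $|B|^6\le Cr_k^{-4}|B|^2$ therefore yield
\[
M_{k+1}\le\big(C_0+Ce_k^{1/6}\big)M_k,\qquad e_k:=r_k^{-3}\int_{I_k}\int_\Om e^{-|z-x_1|/r_k}|B|^2\le C .
\]

\emph{Step 3: conclusion.} Split the integral defining $e_k$ at $|z-x_1|=Lr_k$. The lower bound in \eqref{gauss} shows that, for every $L>0$,
\[
e_k\le Ce^{-L/2}+C_L\int_{I_k}\int_\Om\Gamma_1|B|^2 .
\]
Choose $L$ large and use \eqref{dini}. It follows that $M_{k+1}\le2C_0M_k$ for all but a bounded number of indices $k$, while $M_{k+1}\le CM_k$ for the others. Thus $M_k\le C\lambda^{k/2}$. Taking $x=x_1$ in \eqref{crude}, and recalling that $x_1$ was arbitrary, we obtain $\|n\|_\infty\le C\theta^{-1/4}$.

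Now $\|n\|_2\le C\theta^{-1/8}$, so $u$ is bounded by \eqref{stokes} with $\alpha=\frac45$. Duhamel's formula and the singular Gronwall inequality then bound first $\nabla c$ and then $n$.
\end{proof}

\end{document}
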